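# Sharp thresholds for the recurrence of dynamical random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Chung–Fuchs theorem fails for dynamical random walks: a mean-zero walk on $\mathbb Z$ can have exceptional times of transience. The moment condition that restores it is $E|X|e^{c\sqrt{\log^+|X|}}<\infty$, which suffices for large $c$ and does not for $c<\sqrt2$. In the plane, the fastest escape at exceptional times is $\sqrt n\,e^{-\sqrt{\log n}}$, to first order in the exponent. We compute the whole dimension spectrum, both for walks and for the Ornstein–Uhlenbeck process on Wiener space. We also find the critical constant in the thorn problem of Adelman, Burdzy and Pemantle.

## 1. Introduction

Let $X_1(t),X_2(t),\dots$ be independent stationary processes with marginal law $\nu$, each resampled at the rings of its own rate-one Poisson clock. Put $S_n(t)=X_1(t)+\dots+X_n(t)$.

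Benjamini, Häggström, Peres and Steif [BHPS] asked which almost sure properties of the walk hold for all $t$. They also asked how the answer relates to the Ornstein–Uhlenbeck (OU) process on Wiener space. Khoshnevisan, Levin and Méndez-Hernández [KLM1] determined how large a Gaussian dynamical walk can be. We study how close the walk must come to the origin. Write
$$\mathcal T=\{t\ge0: S_n(t)=0\text{ for only finitely many }n\}.$$

The best previous results known to me are these.

* On $\mathbb Z$, $\mathcal T=\varnothing$ a.s. for mean-zero steps with finite support [BHPS], and more generally with $2+\varepsilon$ moments [KLM2].
* For simple random walk on $\mathbb Z^2$, Hoffman [Ho] proved that $\mathcal T$ has dimension one; see also [AH]. He sketched the existence of times with escape rate $\sqrt n\exp(-(\log n)^{3/4+o(1)})$, with no converse.
* Brownian motion in $\mathbb R^3$ *avoids $f$-thorns* if it a.s. misses some congruent copy of $\{x^2+y^2+z^2\ge1,\ \sqrt{x^2+y^2}\le f(|z|)\}$. Adelman, Burdzy and Pemantle [ABP] proved avoidance for regular $f$ with $\int^\infty dz/(z\log^2(z/f(z)))<\infty$. They proved non-avoidance for $f(z)=ze^{-c\sqrt{\log z}}$ with $c$ small. Their avoidance criterion covers no value of $c$.

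### Results

For a walk on $\mathbb Z$, let $G(m)=\sum_{n\ge0}e^{-n/m}P(S_n=0)$. We write $\dim$ for Hausdorff dimension, with $\dim\varnothing=0$.

**Theorem 1.** There is an absolute constant $K$ such that $\mathcal T=\varnothing$ a.s. for every $\nu$ on $\mathbb Z$ satisfying
$$\limsup_{m\to\infty}\frac{\log G(m)}{\sqrt{\log m}}>K.$$

No symmetry, regularity or moment assumption is made. The next theorem shows that the scale $\sqrt{\log m}$ cannot be lowered.

**Theorem 2.** For $c>0$ let $\nu_c(x)=Ax^{-2}e^{-c\sqrt{\log|x|}}$ on $\mathbb Z\setminus\{0\}$, where $A$ normalizes. Almost surely, $\dim\mathcal T=1-c^2/2$ if $c\le\sqrt2$, and $\mathcal T=\varnothing$ if $c>\sqrt2$.

**Corollary 3 (dynamical Chung–Fuchs theorem).** Consider mean-zero laws on $\mathbb Z$ with $E|X|e^{c\sqrt{\log^+|X|}}<\infty$. If $c>K$, all of them have $\mathcal T=\varnothing$ a.s. If $c<\sqrt2$, some of them have $\mathcal T\ne\varnothing$ a.s.

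**Theorem 4.** Let $\nu$ be a law on $\mathbb R^2$ with mean zero, nonsingular covariance and $2+\varepsilon$ moments. Almost surely, the set
$$\Big\{t\ge0:\ \liminf_{n\to\infty}\frac{\log(|S_n(t)|/\sqrt n)}{\sqrt{\log n}}\ge-b\Big\}$$
is empty for $b<1$ and has dimension $1-b^{-2}$ for $b\ge1$. The same holds, with $n$ real, for the OU process on planar Wiener space.

**Theorem 5.** Let $f(z)=ze^{-c\sqrt{\log z}}$ for large $z$. Brownian motion in $\mathbb R^3$ avoids $f$-thorns if $c>\sqrt2$, and does not if $c<\sqrt2$.

I do not decide whether the exceptional sets are empty exactly at the critical values, or whether $K$ can be replaced by $\sqrt2$ in Corollary 3.

### Method

Start at an exceptional configuration and run the dynamics for time about $e^{-r}$. The result has density at most $Ce^r$ with respect to the stationary law. So the part of the cost of avoiding the origin that survives this perturbation is at most $r$, for every $r$. Combining these constraints over all $r$ gives the upper bounds. For the lower bounds we tilt the walk so that it nearly saturates all of them.

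The tools are chaining, exponential martingales as in Donsker–Varadhan theory, and a truncated second moment. One step is in the spirit of the revealment bound of Schramm and Steif [SS].

Throughout, $C$ and $\gamma$ are positive constants that may change from line to line. We use *Khasminskii's lemma* in the following form. If a sum of adapted terms in $[0,a]$ always has conditional expected remainder at most $a$, then it exceeds $\lambda$ with probability at most $Ce^{-\gamma\lambda/a}$.

## 2. Perturbing an exceptional configuration

Besides resampling, we allow *OU dynamics*. Here $\nu$ is standard Gaussian on $\mathbb R^2$, and each $X_k$ is an OU process with correlation $e^{-t}$.

**Lemma 2.1.** Let $\Gamma$ be a Borel set of step sequences and $\mathcal E=\{t:X(t)\in\Gamma\}$. Suppose that either $\alpha=1$ and $P(\mathcal E\neq\varnothing)>0$, or $0<\alpha<1$ and $P(\dim\mathcal E>1-\alpha)>0$.

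Let $\xi$ be the subordinator with $Ee^{-\lambda\xi_u}=e^{-u\lambda^\alpha}$. Put $\tau_h=\xi_{hU}$, where $U$ is uniform on $[0,1]$, and $\xi$, $U$ and the dynamics are independent. There is a random $Y\in\Gamma$ such that the dynamics $Y(t)$ started from $Y$ has the following properties.

(a) For $h\le1$, the law of $Y(\tau_h)$ is at most $(C/h)\,\nu^{\mathbb N}$.

(b) For resampling dynamics and $N\ge2$, the first $N$ coordinates of $Y$ have density at most $CN$ with respect to $\nu^N$. For all $t,u\ge 0$, the law of $(Y_k(t+u)-Y_k(t))_{k\le N}$ is within $C\sqrt{u\log N}$ of its stationary law in total variation.

*Proof.* The process $Z_u=X(\xi_u)$ is stationary, right-continuous and strong Markov. It hits $\Gamma$ with positive probability. For $\alpha<1$ this is because $\xi$ hits any Borel subset of $(0,\infty)$ of dimension greater than $1-\alpha$ with positive probability [Ha].

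The optional section theorem gives a stopping time $T$ and a constant $a$ with $p=P(T\le a,\ Z_T\in\Gamma)>0$. Let $Y$ be $Z_T$ conditioned on this event. Then
$$ph\,P(Y(\tau_h)\in F)\le E\int_0^{a+1}1_{\{Z_u\in F\}}\,du=(a+1)\nu^{\mathbb N}(F),$$
which is (a).

Take $h=1/N$. Independently of $Y$, none of the first $N$ clocks rings before $\tau_h$ with probability at least $1/e$. So (a) gives the density bound, which then also holds for $Y(t)$. Thus $(Y_k(t))_{k\le N}$ has relative entropy at most $\log(CN)$.

The coordinates refreshed during $(t,t+u]$ form an independent random set, containing each index with probability at most $u$. By the chain rule and convexity (Shearer's inequality), their old values have mean relative entropy at most $u\log(CN)$. Pinsker's inequality finishes the proof. ∎

## 3. Proof of Theorem 1

Define $q_m$ by $G(m)q_m(x)=\sum_ne^{-n/m}P(x+S_n=0)$. This is the Laplace transform of a hitting time, so $0\le q_m\le1$ and $q_m(x+x')\ge q_m(x)q_m(x')$. Hence
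$$\|x\|_m:=2-q_m(x)-q_m(-x)$$
is symmetric and subadditive, and $|q_m(x)-q_m(x')|\le\|x-x'\|_m$.

Under the hypothesis the walk is recurrent. Let $\ell_1,\ell_2,\dots$ be the lengths of its excursions from $0$. Then $1/G(m)=E(1-e^{-\ell_1/m})$, so $G(m)/m$ is nonincreasing.

**Lemma 3.1.** Let $D_k=S_k(t)-S_k(0)$. For integers $n,M\ge1$ and $a=Mtn$,
$$P\Big(\max_{k\le n}\|D_k\|_m>432\,\frac{G(a)}{G(m)}1_{\{a\ge1\}}\Big)\le\frac1M .$$

*Proof.* If $a<1$, some clock among the first $n$ rings with probability less than $1/M$. If $a\ge\max(1,m)$ the claim is trivial. So assume $1\le a<m$.

Let $\phi$ be the characteristic function of $\nu$. For $k\le Mn$, the characteristic function $\phi_k$ of $D_k$ is real, and
$$0\le1-\phi_k\le\min(1,2a(1-|\phi|)).$$
Harnack's inequality for the positive harmonic function $\operatorname{Re}(1-z)^{-1}$ on the disc gives
$$\operatorname{Re}\frac1{1-e^{-1/m}\phi}\le2\Big(1+\frac1{a(1-|\phi|)}\Big)\operatorname{Re}\frac1{1-e^{-1/a}\phi}.$$
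By Fourier inversion,
$$G(m)\,E\|D_k\|_m=\frac1\pi\int_{-\pi}^{\pi}(1-\phi_k)\operatorname{Re}\frac1{1-e^{-1/m}\phi}\le12\,G(a).$$

Etemadi's inequality $P(\max_k\|D_k\|_m\ge3\lambda)\le3\max_kP(\|D_k\|_m\ge\lambda)$ uses only symmetry and subadditivity of $\|\cdot\|_m$. Take $\lambda=72G(a)/G(m)$. With probability at least $1/2$, each of the $M$ independent blocks of length $n$ has oscillation at most $6\lambda$. So one block fails with probability at most $(\log2)/M$. ∎

### Step 1: choice of scales

Let $N\to\infty$ along integers with $\log G(N)\ge KR$, where $R=\sqrt{\log N}$. Put $\beta=K/(2R)$ and $I=\lfloor KR/2\rfloor$.

For $1\le i\le I$, let $m_i$ be the least $m\ge1$ with $G(m)m^{-\beta}=e^i$. It exists and is at most $N$, since $G(1)<e$. By minimality and the monotonicity of $G(m)/m$,
$$G(m_{i+1})\ge eG(m_i),\qquad m_{i+1}\ge em_i,\qquad \frac{G(a)}{G(m_i)}\le\max\Big\{\Big(\frac a{m_i}\Big)^\beta,\frac a{m_i}\Big\}\quad(a\ge1).$$
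Consequently, with an absolute constant $C$,
$$\sum_ie^{-n/m_i}\frac{G(\lambda n)}{G(m_i)}\le C\lambda^\beta\qquad(1/n\le\lambda\le1).\tag{3.1}$$
Indeed, the terms with $m_i\ge n$ are bounded by a geometric series starting at $\lambda^\beta$. The others are at most $\lambda^\beta(n/m_i)e^{-n/m_i}$.

Define the weighted local time
$$\Lambda(S)=\sum_{n=0}^Nw_n1_{\{S_n=0\}},\qquad w_n=\sum_i\frac{e^{-n/m_i}}{G(m_i)}\le1 .$$

### Step 2: $\Lambda$ is typically large

We claim that
$$P(\Lambda<I/300)\le e^{-I/8}.\tag{3.2}$$
Let $k_i=\lfloor G(m_i)/48\rfloor$, and call $i$ *bad* if $\ell_1+\dots+\ell_{k_i}>m_i$. Every other $i$ contributes at least $1/(48e)$ to $\Lambda$.

Let $i(k)$ be the least $i$ with $k_i\ge k$. The number of bad indices is at most the sum of the independent variables $\zeta_k=\sum_{i\ge i(k)}\min(1,\ell_k/m_i)$. Since $E\min(1,\ell_k/m_i)\le2/G(m_i)$, telescoping gives
$$Ee^{\zeta_k/2}-1\le\sum_{i\ge i(k)}e^{(i-i(k))/2}\frac2{G(m_i)}\le\frac6{G(m_{i(k)})}.$$
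Thus $E\exp(\frac12\sum\zeta_k)\le e^{I/8}$. So at least $I/2$ indices are bad with probability at most $e^{-I/8}$, which proves (3.2).

### Step 3: comparing two nearby times

Let $l\ge1$ and $t_l=e^{-l/\beta}$. Let $(S,S')$ be a stationary pair at lag $t\le t_l$, with joint filtration $\mathcal F_n$ and difference $D=S'-S$. Put
$$h_n(x)=\sum_ie^{-n/m_i}q_{m_i}(x),\qquad d_n=\sum_ie^{-n/m_i}\|D_n\|_{m_i}.$$
Then $Eh_{n+1}(x+X)=h_n(x)-w_n1_{\{x=0\}}$ and $|h_n(S_n)-h_n(S_n')|\le\min(d_n,I)$.

Let $T$ be the first $n$ with $d_n>\delta_l:=C_1e^{-l/2}$, where $C_1$ is a large absolute constant. Apply Lemma 3.1 with $M=\lfloor t_l^{-1/2}/2\rfloor$, for every $m_i$ and every dyadic $n\le 2N+2$. With (3.1), this gives
$$P(T\le N+1)\le CIR^2t_l^{1/2}.$$

Set $\eta=1/(10l^2)$ and $\lambda=\eta/\delta_l$, and define
$$u_n=1-\lambda\big(h_n(S_n)-h_n(S'_n)\big),\qquad \pi_n=P(T=n+1\mid\mathcal F_n).$$
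We have $|u_n-1|\le\eta$ for $n<T$, and $u_n\ge-\lambda I$ always. So on $\{T>n\}$,
$$\begin{aligned}E[u_{n+1}1_{\{T>n+1\}}\mid\mathcal F_n]&\le u_n+\lambda w_n(1_{\{S_n=0\}}-1_{\{S'_n=0\}})+\lambda I\pi_n\\&\le u_n\exp\Big(\frac{\lambda w_n1_{\{S_n=0\}}}{1-\eta}-\frac{\lambda w_n1_{\{S'_n=0\}}}{1+\eta}+2\lambda I\pi_n\Big).\end{aligned}$$

Let $\mathcal D_l=\{T>N+1,\ 2\lambda I\sum_{n\le N}\pi_n\le1\}$. This event depends only on $D$. For large $R$ and all $l$,
$$P(\mathcal D_l^c)\le(1+2\lambda I)P(T\le N+1)\le t_l^{1/4}.\tag{3.3}$$
Iterating the conditional bound gives
$$E\Big[1_{\mathcal D_l}\exp\Big(\frac{\lambda\Lambda(S')}{1+\eta}-\frac{\lambda\Lambda(S)}{1-\eta}\Big)\Big]\le2e.$$
By Markov's inequality, with an absolute constant $C_2$,
$$P\big(\mathcal D_l,\ \Lambda(S')>(1+3\eta)\Lambda(S)+C_2l^3e^{-l/2}/\beta\big)\le2e\,t_{l+1}^2 .\tag{3.4}$$

### Step 4: chaining

Suppose $P(\mathcal T\ne\varnothing)>0$, and take $Y$ from Lemma 2.1 with $\alpha=1$. We identify step sequences with their walks.

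Let $L=\lceil KR\rceil$, so that $t_L\le N^{-2}$. Let $U_l$ be independent and uniform on $[0,t_l]$, and put $Y^l=Y(U_l+\dots+U_L)$. The law of $Y^l$ is at most $(C/t_l)\nu^{\mathbb N}$.

Condition on the lag $U_l$ of the pair $(Y^{l+1},Y^l)$. By Lemma 2.1(b) and (3.3), this pair lies outside $\mathcal D_l$ with probability at most $t_l^{1/4}+CRt_l^{1/2}$. It lies in the event in (3.4) with probability at most $Ct_{l+1}$. These bounds sum to $o(1)$.

Also, $Y^L$ and $Y$ have the same first $N$ steps with probability $1-o(1)$. Hence, with probability $1-o(1)$,
$$\Lambda(Y^1)\le2\Lambda(Y)+C_3R/K,$$
where $C_3$ is absolute. Here $\Lambda(Y)$ is at most the total number of zeros of $Y$, which is finite and does not depend on $N$.

On the other hand, (3.2) gives $\Lambda(Y^1)\ge I/300$ except with probability $Ce^{2R/K-I/8}$. Since $I\sim KR/2$, these statements are contradictory when $K$ is a large enough absolute constant. ∎

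### Proof of Corollary 3, given Theorem 2

Truncate the steps at $b=me^{-c\sqrt{\log m}}$. The moment condition gives
$$mE[X^2;|X|\le b]\le Cb^2,\qquad mE[|X|;|X|>b]\le Cb.$$
So $E|S_k|\le Cb$ for $k\le m$. Summing $G(m)q_m(x)\le G(m)$ over $|x|\le2Cb$ yields
$$G(m)\ge\gamma m/b=\gamma e^{c\sqrt{\log m}}.$$
Theorem 1 therefore applies if $c>K$. If $c<\sqrt2$, use $\nu_{c'}$ with $\max(c,0)<c'<\sqrt2$. ∎

## 4. The critical models

We treat three models together.

* **A:** $d=1$, $c>0$, $\nu=\nu_c$, with resampling.
* **B:** $d=2$, $c=0$, $\nu$ as in Theorem 4, with resampling. A linear change of variables lets us assume that the covariance is the identity.
* **C:** $d=2$, $c=0$, with OU dynamics.

From now on $s=\log n$. Put $y(x)=d\log(|x|\vee1)$, and define the *depth* of $x$ at step $n$ by
$$v_n(x)=\frac{s-y(x)}{\sqrt s}-c .$$
We write $v_n=v_n(S_n)$, which is typically close to $0$. For $0<V<\infty$ let
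$$\mathcal E_V=\{t:\limsup_nv_n(S_n(t))\le V\}.$$
In model A, also let $\mathcal E_\infty=\mathcal T$. Define
$$\Theta(V)=2\Big/\int_0^Vve^{-cv/2}\,dv .$$

**Theorem 4.1.** Almost surely, $\mathcal E_V=\varnothing$ if $\Theta(V)>1$, and $\dim\mathcal E_V=1-\Theta(V)$ otherwise.

In model A, $\Theta(\infty)=c^2/2$, which gives Theorem 2. In models B and C, $\Theta(2b)=b^{-2}$, which gives Theorem 4 for integer $n$.

**Lemma 4.2.** There is $\kappa_0>0$ with the following property. Put $y=y(x)$, $\kappa=\kappa(x)=\kappa_0e^{-y-c\sqrt y}$ and $\Delta=y(x+X)-y(x)$. Then $E[|\Delta|^3e^{\gamma|\Delta|}]\le C\kappa$ for all $x$, and as $|x|\to\infty$,
$$E\Delta=\kappa\Big(-\frac c{2\sqrt y}+O(y^{-1})\Big),\qquad E\Delta^2=\kappa\big(2+O(y^{-1/2})\big).$$

*Proof.* In the plane, expand the harmonic function $2\log|x|$ to second order on $\{|X|\le|x|/2\}$. On the complement use $|\Delta|\le C\log(2+|X|)$. By the moment assumption, all errors are $O(|x|^{-2-\gamma})$. This gives the claim with $\kappa_0=2$.

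In model A, write a step as $xw$. Then $\Delta=\lambda(w):=\log|1+w|$, except for the single step to $0$, whose contribution is negligible. For large $|x|$,
$$e^{c\sqrt y-c\sqrt{\log|xw|}}=1-\frac{c\log|w|}{2\sqrt y}+O\big(y^{-1}\log^2|w|\,(|w|+|w|^{-1})^{1/10}\big).$$
So the moments are $Ae^{-y-c\sqrt y}$ times Riemann sums of mesh $1/|x|$ against $dw/w^2$. In the first moment, pair $w$ with $-w$. The main integrands then have only logarithmic singularities, and the discretization errors are $O(|x|^{-1/2})$. The exponential moment converges with $\gamma=1/2$.

The involution $w\mapsto-w/(1+w)$ preserves $dw/w^2$. It sends $\lambda$ to $-\lambda$, and $\log|w|$ to $\log|w|-\lambda$. Hence, as principal values,
$$\int\lambda\,\frac{dw}{w^2}=0,\qquad\int\lambda\log|w|\,\frac{dw}{w^2}=\frac12\int\lambda^2\frac{dw}{w^2}.$$
The claim follows with $\kappa_0=\frac A2\int\lambda^2dw/w^2$. ∎

Directly from the definitions, with $v=v_n(x)$,
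$$n\kappa(x)=\exp\big(v\sqrt s+O(1+|v|)\big).\tag{4.1}$$

For $|x|\ge1$ we have $E\min(1,|X|^2/|x|^2)\asymp\kappa(x)$. The same holds for each coordinate of $X-X'$, where $X'$ is an independent copy. Truncation and Kolmogorov's inequality therefore give
$$P\big(\max_{k\le n}|S_k|>|x|\big)\le Cn\kappa(x),\qquad P\big(\max_{k\le n}|S_k(t)-S_k(0)|>|x|\big)\le Ctn\kappa(x).\tag{4.2}$$
Esseen's inequality [E] bounds the concentration function at scale $\lambda$ of a real i.i.d. sum by $C\{nE\min(1,(X-X')^2/\lambda^2)\}^{-1/2}$. Thus
$$\sup_zP(|S_n-z|\le|x|)\le C(n\kappa(x))^{-1/2}.\tag{4.3}$$

Primes on functions denote $\partial_v$, and $\mathcal L=\partial_v^2+\frac c2\partial_v$. Call a smooth function $\chi(s,v)$ *tame* if, for some $L=C(\log s)^C$:

* $\chi=0$ for $v\le-L$, and $\chi'=0$ for $v\ge L$;
* $|\chi'|,|\chi''|,|\chi'''|\le L$, and $|\partial_s\chi'|\le L/s$.

Write $\chi_n(x)=\chi(\log n,v_n(x))$.

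**Lemma 4.3.** Let $\psi,\chi$ be tame, and let $a=\kappa(x)/s$. Let $E^\psi$ be expectation with the law of $X$ tilted by $e^{\psi_n(x+X)}$. Uniformly in $x$, with the right sides evaluated at $(s,v_n(x))$,
$$\ell_n^\psi(x):=\log Ee^{\psi_n(x+X)-\psi_n(x)}=a\big(\mathcal L\psi+\psi'^2+O(s^{-1/3})\big),\tag{4.4}$$
$$E^\psi[\chi_n(x+X)-\chi_n(x)]=a\big(\mathcal L\chi+2\psi'\chi'+O(s^{-1/3})\big),\tag{4.5}$$
$$\chi_n(x)-\chi_{n-1}(x)=\frac1n\Big(\frac{\chi'}{\sqrt s}+O(s^{-3/4})\Big).\tag{4.6}$$
The increment in (4.5) has second moment at most $a(\log s)^C$.

*Proof.* A step changes the depth by $-\Delta/\sqrt s$. Expand $e^{\psi(\cdot)-\psi(v)}$ and $e^{\psi(\cdot)-\psi(v)}(\chi(\cdot)-\chi(v))$ to second order. By the exponential moment in Lemma 4.2, the remainders have mean $O(\kappa s^{-3/2}(\log s)^C)$.

The other terms vanish unless $|v|\le L$, in which case $y=s+O(L\sqrt s)$. Lemma 4.2 now gives (4.4), (4.5) and the second moment bound. Finally, (4.6) follows because $\partial v/\partial s=s^{-1/2}-(v+c)/(2s)$ at fixed $y$. ∎

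We write $a_n=\kappa(S_n)/s$. This is the clock in which the depth diffuses.

## 5. The upper bound in Theorem 4.1

Suppose $\mathcal E_V$ satisfies the hypothesis of Lemma 2.1 with some $\alpha$. It suffices to prove $\Theta(V)\le\alpha$. Let $S$ be the walk with the steps $Y$ given by that lemma.

Fix a small $\delta>0$ and a large $B$, and let $R\to\infty$. The *epoch* is the set of $n$ with $\sigma:=s/R^2\in[1,B]$. In this section, sums over $n$ range over the epoch. Call an event *likely* if it fails with probability $O(e^{-\gamma R})$. Define the occupation measure
$$\mu=R^{-1}\sum_na_n\,\delta_{(\sigma,v_n)},$$
and write $\mu(J)$ for $\mu([1,B]\times J)$.

### Step 1: the perturbed walk

For $\delta\le\rho\le(\log R)^2$, let $S'$ have steps $Y(\tau_h)$, where $h=e^{-\alpha(\rho+3\delta)R}$. We claim it is likely that, throughout the epoch,
$$v_n(S_n'-S_n)\sqrt\sigma\ge\rho+\delta,\tag{5.1}$$
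$$v_n(S_n)\ge-\delta.\tag{5.2}$$

It is likely that $\tau_h\le e^{-(\rho+2\delta)R}$, since $P(\xi_h>u)\le Chu^{-\alpha}$. For resampling, (5.1) then follows from Lemma 2.1(b), (4.1) and (4.2), by a union bound over unit intervals of $s$.

For (5.2), use (5.1) with both $\rho$ and $\delta$ replaced by $\delta/20$. The corresponding $S'$ has density at most $Ce^{\delta R/5}$. By (4.2), a stationary walk has depth at least $-\delta/2$ throughout the epoch, except with probability $O(e^{-\delta R/3})$. The triangle inequality gives (5.2).

In model C, apply the same argument to $S'-e^{-\tau_h}S$, which is a Gaussian walk with step variance at most $2\tau_h$ per coordinate. This gives (5.2) for every $\delta$. The extra term $(1-e^{-\tau_h})S_n$ is then negligible in (5.1).

### Step 2: the constraint at one resolution

**Lemma 5.1.** Let $f(\sigma,v)$ be smooth, with derivatives of order at most two bounded independently of $R$. Suppose $f$ vanishes unless $-2\le v\le v_*$ and $v\sqrt\sigma\le\rho$, where $\delta\le v_*,\rho\le(\log R)^2$. Then it is likely that
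$$\int\Big(f'+\frac c2f-f^2\Big)d\mu+\frac1R\sum_n\frac{f(\sigma,v_n)}{n\sqrt s}\le\alpha\rho+5\delta+\frac{\mu((-\infty,v_*+1])}{\sqrt R}+e^{-\gamma R}\mu(\mathbb R).\tag{5.3}$$

*Proof.* Let $\psi=-\int_{-\infty}^vf$, which is tame on the epoch. Consider
$$\prod_n\exp\big(\psi_n(S'_{n+1})-\psi_n(S'_n)-\ell_n^\psi(S'_n)\big).$$
Under $\nu^{\mathbb N}$ this product has mean one. By Markov's inequality and Lemma 2.1(a), it is likely to be at most $e^{(\alpha\rho+4\delta)R}$. By summation by parts and (4.6), its logarithm is
$$-\sum_n\ell_n^\psi(S_n')+\sum_n\frac{f(\sigma,v_n(S_n'))}{n\sqrt s}+o(R).$$

It remains to replace $S'$ by $S$, using (5.1). Put $b_n=\min\{v_*+1,(\rho+\delta/2)/\sqrt\sigma\}$.

If $v_n\le b_n$, then $|S_n'|/|S_n|=1+O(e^{-\gamma R})$. So (4.4) gives
$$-\ell_n^\psi(S_n')=a_n\big(f'+\tfrac c2f-f^2\big)(\sigma,v_n)+O(a_nR^{-2/3}).$$

If $v_n>b_n$, then both $S_n$ and $S_n'$ are deeper than the support of $f$ by a fixed positive amount. By (4.1) and (4.2), a step from $S'_n$ changes $\psi_n$ with probability at most $e^{-\gamma R}a_n$. As $|\psi|\le C(\log R)^2$, we get $|\ell_n^\psi(S_n')|\le e^{-\gamma R}a_n$.

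In both cases $f(\sigma,v_n(S_n'))=f(\sigma,v_n)+O(e^{-\gamma R})$. Summing gives (5.3). ∎

### Step 3: bounds on $\mu$

We show that the following hold with probability tending to one.

* If $V<\infty$, then $\mu$ is carried by $[-\delta,V+\delta]$, and $\mu(\mathbb R)$ is bounded independently of $R$.
* If $V=\infty$, then $\mu(\mathbb R)\le R^3$. Moreover, for each fixed $v\ge0$, with $C$ depending only on $c$,
$$\mu((-\infty,v])\le C\sqrt B\,e^{cv/4}.\tag{5.4}$$

*Finite $V$.* The statement about the support follows from (5.2) and the definition of $\mathcal E_V$. Apply (5.3) to a nonnegative $f$ equal to $\frac12e^{v-V-1}$ on $[-1,V+1]$. There $f'-f^2\ge f/2$, which bounds $\mu(\mathbb R)$.

*Infinite $V$.* Consider an ordinary walk in the epoch, stopped when $S_n=0$ or $y(S_n)>2BR^2$. Outside a finite set, Lemma 4.2 gives $E\Delta\le-c\kappa/(4\sqrt y)$. The expected number of visits to that finite set is bounded, because each is followed by a jump to $0$ with probability bounded below. Since $y\ge0$, the stopped sum $\sum\kappa(S_n)$ has mean $O(R^3)$ from every starting point.

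By Khasminskii's lemma, this sum exceeds $R^6$ with probability $O(e^{-\gamma R^3})$. The steps of $Y$ up to the end of the epoch have density $e^{O(R^2)}$. With probability tending to one, $S$ is never stopped, by (5.2) and because it has finitely many zeros. Hence $\mu(\mathbb R)\le R^3$.

Next put $L=2+32/c$, $J_i=[iL-1,(i+1)L-1)$ and $\mu_i=\mu(J_i)$. Let $f_i(v)$ be translates of one smooth function, such that $f_i$:

* increases from $0$ to $c/4$ on $[iL-2,iL-1]$;
* equals $c/4$ on $J_i$;
* decreases to $0$ on $J_{i+1}$, with slope at least $-c/(2L)$.

Then $f_i'+\frac c2f_i-f_i^2$ is at least $c^2/16$ on $J_i$, at least $-c^2/64$ on $J_{i+1}$, and nonnegative elsewhere. So (5.3) gives, for all $0\le i\le I:=\lceil4\log_2R\rceil$,
$$\mu_i\le\tfrac14\mu_{i+1}+C\sqrt B\,(i+1)+CR^{-1/2}\sum_{k\le i+2}\mu_k .$$
Thus $\Sigma=\sum_{i\le I}2^{-i}\mu_i$ satisfies
$$\Sigma\le(\tfrac12+CR^{-1/2})\Sigma+C\sqrt B+C2^{-I}R^3.$$
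Therefore $\mu_i\le C\sqrt B\,2^i$, which implies (5.4).

### Step 4: combining all resolutions

Choose a smooth $w$ with
$$\max\{\delta,(1+\delta)v\}\le w(v)\le(1+\delta)v^++2\delta.$$
For $v\le V+\delta$, define $H$ by
$$\frac1{H(v)}=e^{cv/2}\Big(\delta+\int_v^{V+\delta}w(u)e^{-cu/2}du\Big).$$
Then $H'+\frac c2H=wH^2$, and $\min_{|v|\le\delta}H\to\Theta(V)/2$ as $\delta\to0$.

Put $V'=V+\delta$ if $V<\infty$, and $V'=\frac2c\log B$ if $V=\infty$. Let $F$ be smooth, equal to $H$ on $[-1,V']$, and supported in $[-2,V'+1]$. When $V=\infty$, we can arrange that $|F|+|F'|+wF^2\le C_\delta e^{-cv/2}$ for $v\ge V'$. By Step 3,
$$\int\sigma^{-1/2}\big(F'+\tfrac c2F-wF^2\big)\,d\mu\ge-C_\delta,\tag{5.5}$$
with $C_\delta$ independent of $B$.

Let $\rho_k=\delta(1+\delta)^k$, and let $k_*$ be least with $\rho_{k_*}\ge(V'+1)\sqrt B$. For $0\le k\le k_*$, choose a smooth $\theta_k:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\rho_k]$ and to $0$ on $[\rho_{k+1},\infty)$. Set
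$$\omega_k=\frac1{\rho_k}-\frac1{\rho_{k+1}}\quad(k<k_*),\qquad\omega_{k_*}=\frac1{\rho_{k_*}},\qquad W=\sum_k\omega_k\theta_k .$$
On the support of $F$,
$$1/W(v\sqrt\sigma)\le\max\{\delta,(1+\delta)v\sqrt\sigma\}\le\sqrt\sigma\,w(v).$$
Hence the functions $f_k=\sigma^{-1/2}F(v)\,\theta_k(v\sqrt\sigma)/W(v\sqrt\sigma)$ satisfy
$$\sum_k\omega_kf_k=\sigma^{-1/2}F,\qquad\sum_k\omega_kf_k^2\le\sigma^{-1/2}wF^2 .$$

Apply (5.3) to $f_k$ with $\rho=\rho_{k+1}$, multiply by $\omega_k$, and sum. We have $\sum\omega_k=1/\delta$ and $\sum\omega_k\rho_{k+1}=k_*\delta+1+\delta$. With (5.5) and Step 3, this yields
$$\sum_n\frac{F(v_n)}{ns}\le\alpha k_*\delta+C_\delta .$$

By (4.1), $v_n>\delta$ implies $1/n\le e^{-\gamma R}a_n$. So such $n$ contribute $o(1)$ to $\sum1/(ns)=\log B+o(1)$. Using (5.2) and letting $R\to\infty$, we get
$$\Big(\min_{|v|\le\delta}H\Big)\log B\le\alpha k_*\delta+C_\delta .$$
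As $B\to\infty$, $k_*\sim\log B/(2\log(1+\delta))$. Let $B\to\infty$ and then $\delta\to0$. This gives $\Theta(V)\le\alpha$. ∎

## 6. The lower bound in Theorem 4.1

In model A, $\mathcal E_V\subset\mathcal T$ and $\Theta(V)\to\Theta(\infty)$. So we may assume $V<\infty$. Fix $\theta$ with $\Theta(V)<\theta<1$. We prove $\dim\mathcal E_V\ge1-\theta$.

Choose a smooth nonincreasing $\varphi$ with these properties:

* $\varphi=1$ on $(-\infty,v_0]$ for some $v_0\in(0,1)$;
* $\varphi>0$ on $(-\infty,V)$, and $\varphi=0$ on $[V,\infty)$;
* $\varphi$ is a multiple of $e^{-1/(V-v)}$ just to the left of $V$;
* $\Theta_\varphi:=2\int_0^V\varphi'(v)^2e^{cv/2}\,dv/v<\theta$.

This is possible by approximation, since taking $-\varphi'$ proportional to $ve^{-cv/2}$ on $[0,V]$ gives $\Theta_\varphi=\Theta(V)$.

Fix $\delta\in(0,v_0)$ so small that $\theta_1:=(1+2\delta)e^{c\delta}\Theta_\varphi+\delta$ satisfies $(1+\delta)\theta_1<\theta$. Define
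$$\psi(s,v)=\log\frac{\varphi(v)+\epsilon(s)}{1+\epsilon(s)},\qquad\epsilon(s)=e^{-(\log s)^2}.$$
This function is tame, because $|\varphi^{(k)}|\le C\varphi\,(1+|\log\varphi|)^{2k}$ on $(-\infty,V)$. Also $\psi'\le0$. Since $\mathcal L\varphi\ge0$ near $V$,
$$\mathcal L\psi+\psi'^2=\frac{\mathcal L\varphi}{\varphi+\epsilon}\ge-C.\tag{6.1}$$

For $r\ge1$ we split $\psi$ into a coarse and a fine part. Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1+\delta]$ and to $0$ on $[1+2\delta,\infty)$. Put
$$p=\psi'\,\vartheta(v\sqrt s/r),\qquad\psi^{\rm co}=\int_{-\infty}^vp,\qquad\psi^{\rm fi}=\psi-\psi^{\rm co}.$$
Both parts are tame uniformly in $r$, because $\psi'$ vanishes for $v\le v_0$.

### Step 1: a tilted walk that escapes

Block $j$ consists of the indices $e^j\le n<e^{j+1}$. Put $\eta=\delta v_0/20$. The first $\lceil e^{j-3\eta\sqrt j}\rceil$ indices of the block form its *waiting period*.

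Let $T_j$ be the first $n$ in the block at which one of the following occurs, with $T_j=\infty$ if none does:

1. $v_n>v_0$, and $n$ is in the waiting period or is the first index after it;
2. $v_n\ge V$;
3. the sum of $a_k$ over the block up to $n$ exceeds $(\log j)^{3/2}$.

An index in the block is *active* if it comes after the waiting period and before $T_j$. Set
$$W_j=\prod_{n\text{ active in block }j}\exp\big(\psi_n(S_{n+1})-\psi_n(S_n)-\ell_n^\psi(S_n)\big).$$
Define $W_j^r$ in the same way with $\psi^{\rm fi}$ in place of $\psi$, using the same active indices.

For a large $j_0$, put $M_J=\prod_{j=j_0}^JW_j$ and $M_J^r=\prod_{j=j_0}^JW_j^r$. These are positive martingales with mean one. Let $Q$ be the law of the walk with density process $M_J$.

By (4.4), (4.6) and rule 3,
$$\text{all partial products of }W_j\text{ and }W_j^r\text{ are at most }e^{(\log j)^C}.\tag{6.2}$$

We also need an occupation bound. Choose a tame $\chi(v)$ with $\chi'=-e^{-(c+1)v}$ on $[-1,V]$. On this interval $\mathcal L\chi\ge\gamma$ and $\psi'\chi'\ge0$. For $v_n<-1$, (4.1) gives $a_n\le e^{-\gamma\sqrt s}/n$.

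Let $T$ be the first $n\ge n_1$ with $v_n\ge V$. Summing (4.5) and (4.6), over active and inactive steps alike, gives
$$E_Q\Big[\sum_{n_1\le n<n_2\wedge T}a_n\ \Big|\ \mathcal F_{n_1}\Big]\le C\big(1+\sqrt{\log n_2}-\sqrt{\log n_1}\big)\qquad(n_2\ge n_1\ge e^{j_0}).\tag{6.3}$$

We now show that $Q(T_j<\infty)$ is summable, uniformly in $j_0$.

*Rule 1.* Under $P$, condition on the position at the start of block $j-1$. By (4.3), the depth at the start of block $j$ is at most $\eta$, except with probability $e^{-\gamma\sqrt j}$. By (4.2), with a similar exception, every displacement during the waiting period has depth at least $2\eta$. On these events rule 1 does not apply. By (6.2), the exceptional probability is also $O(e^{-\gamma\sqrt j})$ under $Q$.

*Rule 2.* Suppose this rule ends a run of active steps. Then $\psi$ has fallen from $0$ to at most $-(\log j)^2$. By (6.1), (4.4) and (4.6),
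$$W_j\le\exp\big(-(\log j)^2+C(\log j)^{3/2}\big).$$
The same quantity therefore bounds the $Q$-probability of this event.

*Rule 3.* By (6.3) and Khasminskii's lemma, this rule ends the block with $Q$-probability at most $C\exp(-\gamma(\log j)^{3/2})$.

So we may fix $j_0$ such that $T^*=\min_{j\ge j_0}T_j$ satisfies $Q(T^*=\infty)\ge1/2$.

### Step 2: the cost of the coarse part

We claim that
$$Q\Big(T^*=\infty,\ \sup_J M_J/M_J^r>e^{\theta_1r}\Big)=O(r^{-1/2}).\tag{6.4}$$

For $e^{j_0}\le n<T^*$, let $g_n$ be the increment of $\log(M/M^r)$ at step $n$. At an active step,
$$g_n=\psi^{\rm co}_n(S_{n+1})-\psi_n^{\rm co}(S_n)-\ell_n^\psi(S_n)+\ell_n^{\psi^{\rm fi}}(S_n).$$
By (4.4) and (4.5),
$$E_Q[g_n\mid\mathcal F_n]=a_n\big(p^2+O(s^{-1/3})\big).$$
This also holds at waiting steps, where $g_n=0$ and $\psi'=p=0$.

Let $\omega:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $v\le-2\delta$ and to $1$ for $v\ge-\delta$. Define $\chi$, vanishing at $-\infty$, by
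$$\chi'(s,v)=-\omega(v)\int_v^\infty e^{c(u-v)/2+2\psi(s,u)-2\psi(s,v)}\,p(s,u)^2\,du .$$
As $\psi$ is nonincreasing in $v$, $\chi$ is tame uniformly in $r$. For $v\ge-\delta$ it solves $\mathcal L\chi+2\psi'\chi'=p^2$.

Put $\zeta_n=g_n-\chi_n(S_{n+1})+\chi_n(S_n)$. By Lemma 4.3, and by (4.1) when $v_n<-\delta$,
$$|E_Q[\zeta_n\mid\mathcal F_n]|\le Ca_ns^{-1/3}+Ce^{-\gamma\sqrt s}/n,\qquad E_Q[\zeta_n^2\mid\mathcal F_n]\le a_n(\log s)^C .$$
All of $p,\chi,g_n,\zeta_n$ vanish for $s>Cr^2$.

Apply (6.3) on dyadic ranges of $s$. Up to $T^*$, the absolute conditional means have expected sum $O(r^{1/3})$, and the martingale part has variance $r^{1+o(1)}$. By the inequalities of Markov and Doob, all partial sums of $\zeta_n$ up to $T^*$ are at most $\delta r/3$, except with probability $O(r^{-1/2})$.

By summation by parts and (4.6), the partial sums of $\chi_n(S_{n+1})-\chi_n(S_n)$ are at most
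$$\sum_n\frac{|\chi'(s,v_n)|}{n\sqrt s}+O(r^{1/2}).$$
By (4.1), each term with $v_n>\delta$ is at most $Ca_ns^{-1/3}$. As above, these terms total at most $\delta r/3$, except with probability $O(r^{-1/2})$.

For $v\le\delta$ we have $\psi(s,v)=0$. Also $e^{2\psi}\psi'^2\le\varphi'^2$ everywhere. Hence, for $v\le\delta$,
$$|\chi'(s,v)|\le e^{c\delta}I(s),\qquad I(s):=\int_0^Ve^{cu/2}\varphi'(u)^2\,1_{\{u\sqrt s\le(1+2\delta)r\}}\,du .$$
By Fubini's theorem, $\int_0^\infty I(s)s^{-1/2}ds=(1+2\delta)\Theta_\varphi r$. Adding the three contributions proves (6.4).

### Step 3: the fine part is noise sensitive

We claim that, uniformly in $J$, $r$ and $t\in[e^{-r},1]$,
$$E\big[M_J^r(X(0))\,M_J(X(t))\big]\le C.\tag{6.5}$$

Condition on both walks up to the start of block $j$. Then $W_j^r$ and $W_j$ are mean-one functions of the steps in that block.

Put $z=\max\{(1+\delta)r,\,v_0\sqrt j\}$. In this block, $\psi^{\rm fi}$ vanishes unless $v\sqrt s\ge z$. We may assume $z\le V\sqrt{j+1}$, since otherwise $W_j^r=1$.

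Write $W_j^r-1=\sum_n(b_n-E[b_n\mid\mathcal F_n])$. Here $b_n=0$ at inactive steps. At an active step, $b_n$ is the preceding partial product times
$$\frac{e^{\psi_n^{\rm fi}(S_{n+1})}-e^{\psi^{\rm fi}_n(S_n)}}{E[e^{\psi_n^{\rm fi}(S_{n+1})}\mid\mathcal F_n]} .$$
By Lemma 4.3, (6.2) and rule 3, $\sum_nEb_n^2\le e^{(\log j)^C}$. Moreover, $b_n$ vanishes outside the event
$$A_n=\big\{\max(v_n(S_n),v_n(S_{n+1}))\sqrt s\ge z\big\}.$$

Let $\Pi$ be the transition operator of the block's steps over time $t$. From any initial steps, at least $\frac14te^{j-3\eta\sqrt j}$ steps of the waiting period are refreshed, except with probability $O(e^{-j})$. Apply (4.3) to their sum. In model C, use instead the fresh Gaussian component, whose variance is at least this large.

Since $z-r\ge\delta z/2\ge10\eta\sqrt j$, for every $n$ after the waiting period we get
$$\|\Pi1_{A_n}\|_\infty\le Ce^{-(z-r-3\eta\sqrt j)/2}+Ce^{-j}\le Ce^{-\eta\sqrt j}.$$

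By Cauchy–Schwarz, $(\Pi b_n)^2\le\Pi1_{A_n}\cdot\Pi(b_n^2)$. The operator $\Pi$ acts independently on the coordinates, so it commutes with each $E[\,\cdot\mid\mathcal F_n]$. Orthogonality of martingale differences gives
$$\|\Pi(W_j^r-1)\|_2^2\le\sum_n\|\Pi b_n\|_2^2\le Ce^{-\eta\sqrt j+(\log j)^C}.$$

By reversibility and (6.2), the conditional expectation of $W_j^r(X(0))W_j(X(t))$ is
$$1+E[W_j\,\Pi(W_j^r-1)]\le1+Ce^{-\gamma\sqrt j}.$$
The product over $j$ converges, which proves (6.5).

### Step 4: the second moment

Let $r_i=(1+\delta)^i$ for $i\ge0$. For fixed $r$, the ratio $M_J/M_J^r$ is eventually constant in $J$. So by (6.4) and Borel–Cantelli, there is $C_4$ such that
$$\mathcal G=\{T^*=\infty,\ M_J\le C_4e^{\theta_1r_i}M_J^{r_i}\text{ for all }i,J\}$$
has $Q(\mathcal G)>0$.

Let $\mathcal G_J$ impose these conditions only through block $J$, and put $Z_J(t)=(M_J1_{\mathcal G_J})(X(t))$. Then $EZ_J(t)\ge Q(\mathcal G)$. Using (6.5) with the least $r_i\ge\log(1/t)$,
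$$E[Z_J(0)Z_J(t)]\le Ct^{-(1+\delta)\theta_1}\qquad(0<t\le1).\tag{6.6}$$

Thus the measures $Z_J(t)\,dt$ on $[0,1]$ have mean mass bounded below and bounded mean $(1-\theta)$-energy. By the Paley–Zygmund and Markov inequalities, with positive probability some subsequence has mass bounded below and energy bounded above. A weak limit point is then a nonzero measure of finite $(1-\theta)$-energy, carried by
$$\bigcap_J\overline{\{t\in[0,1]:X(t)\in\mathcal G_J\}} .$$

Every point of this set belongs to $\mathcal E_V$, apart from the countably many clock rings. In model C this holds without exception, by continuity. Frostman's criterion gives $\dim\mathcal E_V\ge1-\theta$ with positive probability.

Permuting finitely many of the i.i.d. processes $X_k(\cdot)$ does not change $\mathcal E_V$. By the Hewitt–Savage law, the probability is one. ∎

## 7. Wiener space and thorns

**End of the proof of Theorem 4.** The OU process on planar Wiener space is $U_t(x)=e^{-t}\mathbf W(e^{2t},x)$, where $\mathbf W$ is a planar Brownian sheet. Its values at integers $x=n$ form model C. By Gaussian tail bounds and Borel–Cantelli, a.s. for every $T$,
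$$\sup_{t\le T}\ \sup_{n\le x\le n+1}|U_t(x)-U_t(n)|=O(\sqrt{\log n}).$$
So the exceptional sets defined with real and with integer $n$ coincide. ∎

**Proof of Theorem 5.** Let $\mathbf B$ be Brownian motion in $\mathbb R^3$. For a unit vector $u$, let $S_n(u)$ be the projection of $\mathbf B_n$ on $u^\perp$. This is a standard planar Gaussian walk. We claim that, a.s.,
$$\mathcal U_V=\{u:\limsup_nv_n(S_n(u))\le V\}$$
is empty for $V<2$ and nonempty for $V>2$. Here $v_n$ is the planar depth, for which $\Theta(V)=4/V^2$.

*The case $V<2$.* We repeat Section 5 with $\alpha=1$, replacing the perturbed walk by the nearest point of a net. A net on the sphere of mesh $e^{-(\rho+3\delta)R/2}$ has $O(e^{(\rho+3\delta)R})$ points. By a union bound, it is likely that the product in Lemma 5.1 is at most $e^{(\rho+4\delta)R}$ at every net point.

We have $|S_n(u)-S_n(u')|\le C|u-u'|\,|\mathbf B_n|$. So the law of the iterated logarithm gives (5.1) and (5.2) for all $u$, once $R$ is large. Hence, a.s. for all large integers $R$, (5.3) holds simultaneously for all $u$ and for the finitely many test functions needed when $V<\infty$.

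Given these facts, Steps 3 and 4 of Section 5 are deterministic. They show that $\mathcal U_V\neq\varnothing$ forces $\Theta(V)\le1$.

*The case $V>2$.* Work on a small spherical cap, with a continuous choice of orthonormal frame for $u^\perp$. Given the steps of $S(u')$, the steps of $S(u)$ are independent Gaussians. In one direction their variance is at least $\gamma|u-u'|^2$.

So Step 3 of Section 6 applies with $t=|u-u'|^2$, taking $\Pi$ to be this conditional expectation. As in (6.6),
$$E[Z_J(u)Z_J(u')]\le C|u-u'|^{-2\theta}$$
with $\theta<1$, and this is integrable on the cap. The second moment argument of Step 4 and the Hewitt–Savage law give $\mathcal U_V\ne\varnothing$ a.s.

*From projections to thorns.* By the law of the iterated logarithm and the Dvoretzky–Erdős escape rate, $|\mathbf B_x|=\sqrt x\,(\log x)^{O(1)}$ a.s. For the function $f$ of Theorem 5, a point of modulus $f(|\mathbf B_n|)$ therefore has depth $\sqrt2\,c+o(1)$. The same is true for $f(|\mathbf B_n|/3)$.

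Suppose $\mathbf B$ avoids a thorn with axis direction $u$. Then $|S_n(u)|\ge f(|\mathbf B_n|/3)-O(1)$ for large $n$, so $u\in\mathcal U_{\sqrt2c}$. This is impossible for $c<\sqrt2$.

If $c>\sqrt2$, take $2<V<\sqrt2c$ and $u\in\mathcal U_V$. The oscillation of $\mathbf B$ on $[n,n+1]$ is $O(\sqrt{\log n})$, so $\mathbf B$ eventually avoids the thorn with axis $u$. As observed in [ABP], the probability of avoiding some congruent copy from time $x$ onward does not depend on $x$, by the Markov property and translation invariance. It tends to one as $x\to\infty$, so it equals one at $x=0$. ∎
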